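# Second-Best Mechanism Design under Unawareness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much welfare a mechanism can guarantee under asymmetric awareness when participation is voluntary and deficits are ruled out. Values are private and nonnegative, so the Clarke mechanism would be efficient if awareness could not be concealed. We show that a fraction $c_\ell$ of optimal welfare can be guaranteed at each pooled awareness level $\ell$ if and only if these fractions sum to at most one along every chain of the awareness lattice. Efficiency at one level therefore rules out any guarantee at every comparable level. The optimal mechanisms reward disclosure with control rights instead of money. In large populations, Bayesian mechanisms with a known prior do no better. We also solve the problem for agents who are aware of their unawareness, on all distributive lattices. With $m$ separate contingencies and many agents, the best guarantee then falls from $1/(m+1)$ to $1/\lfloor e\cdot m!\rfloor$. For private goods the corresponding guarantees are $1/2$ and $1/(m+1)$.

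## 1 Introduction

The formal study of unawareness began in logic and game theory (Fagin and Halpern 1988; Heifetz, Meier and Schipper 2006) and has since reached the design of institutions. Pram and Schipper (2025a,b) construct mechanisms that pool the awareness of all agents, choose an outcome that is efficient at the pooled level, and run no deficit. Their general mechanisms satisfy participation constraints only for outcomes that agents anticipate at the start. An agent who raises awareness earns a reward, and the others discover afterwards that they must finance it. Pram and Schipper observe that an agent who suspects her own unawareness may refuse to take part.

This difficulty matters for the complex projects that motivate the theory. Participants in such projects expect surprises, and they will hardly accept an open-ended liability for them. Is there a better mechanism that delivers efficiency, no deficit and ex-post participation together? If not, what is the second best?

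We answer both questions. Our main result, Theorem 1, describes all attainable welfare guarantees: along each chain of awareness levels, the guaranteed fractions of optimal welfare must sum to at most one, and nothing else is required. The bound applies to all dynamic mechanisms, including those with randomization and private messages. It is attained in conditionally dominant strategies by a two-stage mechanism. This mechanism sometimes runs the Clarke mechanism and sometimes lets the agent who raised awareness choose the outcome.

The bound is robust. Subsidies of any multiple of optimal welfare relax it only at the highest awareness level (Proposition 1). In large populations it also binds a Bayesian designer who knows the prior (Theorem 2).

We then turn to agents who are aware of their unawareness (Theorem 3) and to private goods (Theorem 4). The table lists the best guarantees that hold uniformly over awareness levels when there are $m\ge1$ separate contingencies.

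| | Agents ignore their unawareness | Agents are aware of their unawareness |
|---|---|---|
| General outcomes | $1/(m+1)$ | $1/\lfloor e\cdot m!\rfloor$ |
| Private goods | $1/2$ | $1/(m+1)$ |

Every entry is attained for any number of agents. The first column is optimal for every group of two or more, and the second is optimal as the group grows. All four results extend to arbitrary finite lattices, except that optimality in the upper right cell is proved only for distributive lattices.

## 2 Model

### 2.1 Payoff Types with Unawareness

We use the payoff type structure of Pram and Schipper. Awareness levels form a finite lattice $L$ with order $\trianglelefteq$, least element $\underline\ell$ and greatest element $\bar\ell$. Put $L(\ell)=\{k:k\trianglelefteq\ell\}$. Write $k\lessdot\ell$ if $k\triangleleft\ell$ and no level lies strictly between them. The *height* $h$ is the largest number of elements in a chain. With $m$ separate contingencies, $L$ is the lattice of their subsets and $h=m+1$.

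There are $n\ge2$ agents. Agent $i$ has a type space $T_i^\ell$ for each level, with commuting surjective projections from higher to lower levels. The outcome sets $X^\ell$ are finite, grow with $\ell$, and contain a status quo $o$. A type in $T_i^\ell$ determines a valuation $v_i:X^\ell\to\mathbb R_+$ with $v_i(o)=0$. Agents maximize expected value minus payment. These data form an *environment*, which is *finite* if its type spaces are finite.

A *state* $\omega$ gives each agent an initial level $\ell_i$ and a type in $T_i^{\bar\ell}$. An agent perceives the projection of her type to her current level. The *pooled level* is $\lambda(\omega)=\bigvee_i\ell_i$. Let $v_i^\omega$ be $i$'s valuation at that level, and let
$$W(\omega)=\max_{x\in X^{\lambda(\omega)}}\sum_i v_i^\omega(x).$$

**Example 1** Two towns choose between routes $A$ and $B$ for a road. Town 1 values $A$ at 4 and $B$ at 0. It alone is aware that $A$ may cause flooding in town 2. While unaware, town 2 values $A$ at 1 and $B$ at 0. Once aware, it values $A$ at 0 and $B$ at 10. Under the Clarke mechanism, town 1 gets nothing if it speaks up and gets $A$ for free if it stays silent. □

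Our negative results use *product environments*. In these, $X^\ell=X$ for all $\ell$, and agent $i$ has a set $V_i$ of valuations that contains zero. A type at level $\ell$ is a list $(v^k)_{k\in L(\ell)}$ of elements of $V_i$, and its valuation is $v^\ell$. Projections delete entries. Valuations that we leave unspecified are zero. We write $\mathbf 1_Y$ for the indicator of a set of outcomes $Y$.

### 2.2 Mechanisms and Solution Concepts

A *mechanism* has finitely many stages, in which agents exchange messages with a mediator. The mediator's messages may be private and random. Each message has a level in $L$.

An agent's awareness is the join of her initial level and the levels of the messages she has received. The mediator's awareness is the join of the levels he has received. Nobody can send a message whose level is not below his or her awareness. The messages available to an agent depend only on her communication so far and her awareness, and more awareness never removes an option. At the end, the mediator selects payments and an outcome of which he is aware. This class includes the dynamic direct elaboration mechanisms of Pram and Schipper.

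A strategy conditions on the agent's initial level, her communication so far and her currently perceived type. Given a strategy profile $\sigma$, let $q(\omega)$ be the outcome distribution and $p_i(\omega)$ the expected payment made *by* agent $i$. Nobody's awareness ever exceeds $\lambda(\omega)$. Hence play depends on types only through their projections to $\lambda(\omega)$.

**Definition 1 (Equilibrium).** The profile $\sigma$ is a *sophisticated equilibrium* if at no state $\omega$ can an agent $i$ raise her expected payoff, evaluated with $v_i^\omega$, by changing her strategy. It is a *naive equilibrium* if she cannot do so by a change confined to information sets at which her awareness is $\lambda(\omega)$.

Naive equilibrium is weaker than the conditional dominance required by Pram and Schipper. Once an agent's awareness is $\lambda(\omega)$, she can conceive of the actual situation, and $\sigma_{-i}$ is one of the profiles against which her continuation must be optimal. Sophisticated equilibrium describes agents who allow that others may be aware of more than they are. It asks that they never regret their play in the light of pooled awareness.

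An agent can always behave as if she had another type and a lower initial level. Let $\omega'$ arise from $\omega$ by such a change for agent $i$ alone. In a sophisticated equilibrium,
$$v_i^\omega\cdot q(\omega)-p_i(\omega)\ \ge\ v_i^\omega\cdot q(\omega')-p_i(\omega'). \tag{IC}$$
In a naive equilibrium of a product environment, (IC) holds in two cases: when $\ell_i=\lambda(\omega)$, and when only $i$'s valuation at level $\lambda(\omega)$ is changed. In both cases the imitation is confined to information sets with awareness $\lambda(\omega)$.

Our positive results use simple mechanisms and stronger solution concepts.

**Definition 2 (Disclosure Mechanism).** In stage 1, each agent discloses a level $a_i\trianglelefteq\ell_i$. The mediator announces $\ell=\bigvee_i a_i$ and nothing else. In stage 2, each agent reports a type in $T_i^\ell$.

Truth-telling is *conditionally dominant* if, at every information set it reaches, it is optimal against all opponents' strategies in every state whose initial levels are all below the agent's current awareness. It is *dominant under awareness of unawareness* if this holds in every state.

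In both cases agent $i$ evaluates outcomes at her final awareness $\ell_i\vee\bigvee_{j\ne i}a_j$, which her own actions do not affect. The first property makes truth-telling a naive equilibrium, and the second makes it a sophisticated equilibrium.

### 2.3 Participation and Welfare Guarantees

**Definition 3 (Guarantee).** A mechanism *secures* $c\in[0,1]^L$ under a solution concept if it has a solution such that, at every state $\omega$,
$$v_i^\omega\cdot q(\omega)-p_i(\omega)\ge0\quad\text{for all }i, \tag{IR}$$
$$\sum_i p_i(\omega)\ge0, \tag{ND}$$
$$\sum_i v_i^\omega\cdot q(\omega)\ge c_{\lambda(\omega)}W(\omega). \tag{G}$$

These are ex-post participation, no deficit and the welfare guarantee. Efficiency under pooled awareness is the case $c\equiv1$. We often use one consequence of (IR): an agent pays at most her largest value, so an agent with zero valuation pays at most zero.

The Clarke (1971) mechanism at level $\ell$ selects an outcome $x^*\in X^\ell$ that maximizes reported welfare. It charges agent $i$
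$$\max_{x\in X^\ell}\sum_{j\ne i}v_j(x)-\sum_{j\ne i}v_j(x^*).$$
Truthful reporting is dominant, payments are nonnegative, and a truthful agent's payoff lies between $0$ and $\max_x v_i(x)$. If awareness could not be concealed, this mechanism would secure $c\equiv1$.

## 3 Second-Best Implementation

**Definition 4 (Control Rights Mechanism).** A *control rights mechanism* is a disclosure mechanism that specifies, for each level $\ell$, a probability $c_\ell$ and finitely many *rights*. A right $s$ has a probability $\pi_s$ and a set of qualifying levels that is upward closed in $L(\ell)$. We require $P(\ell):=c_\ell+\sum_s\pi_s\le1$.

After $\ell$ is announced, each right goes to the lowest-indexed agent whose disclosed level qualifies. Then:

- With probability $c_\ell$, the Clarke mechanism is run on the reports.
- With probability $\pi_s$, the reported favorite outcome of the holder of $s$ is chosen, and nobody pays.
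- Otherwise, or if the right drawn has no holder, $o$ is chosen and nobody pays.

Under truth-telling such a mechanism satisfies (G). It satisfies (IR) and (ND) for every draw of the lottery.

**Theorem 1.** *Fix $L$, $n\ge2$ and $c\in[0,1]^L$. The following are equivalent.*

1. *In every environment, a control rights mechanism secures $c$ in conditionally dominant strategies.*
2. *In every finite environment, some mechanism secures $c$ in naive equilibrium.*
3. *$\sum_{\ell\in C}c_\ell\le1$ for every chain $C\subseteq L$.*

Thus the best constant guarantee is exactly $1/h$. Efficiency, participation and no deficit are incompatible already with two agents and two awareness levels. More strongly, $c_\ell=1$ forces $c_k=0$ at every other level comparable to $\ell$.

The proof uses three lemmas. The first reduces incentives in a control rights mechanism to a comparison of probabilities.

**Lemma 1.** *In a control rights mechanism, fix a state, an agent $i$ and the opponents' strategies. No deviation that leaves the announcement unchanged is profitable. A deviation that lowers the announcement to $k$ is unprofitable if truth-telling gives $i$ rights of total probability at least $P(k)$.*

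*Proof.* Let $\ell$ be the announcement under truth-telling, and let $v^*$ be $i$'s largest value at level $\ell$.

Suppose the announcement is unchanged. Then so are the opponents' reports, and truthful reporting is optimal in the Clarke branch. Each right that $i$ holds under truth-telling gives her $v^*$, which cannot be improved. If she does not hold a right, then either her level does not qualify, in which case no lower level does, or an agent with a smaller index qualifies. In both cases she cannot change its holder.

Suppose the announcement falls to $k$. The outcome lies in $X^k\subseteq X^\ell$ and equals $o$ with probability at least $1-P(k)$. As she is never paid, she obtains at most $P(k)v^*$. Truth-telling gives her at least this much. ∎

The next lemma explains why disclosure is rewarded with rights. Money paid at one level would have to be matched at every higher level, including in states where the surplus has vanished.

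**Lemma 2.** *In a product environment, let a naive equilibrium satisfy (IR), and let it satisfy (ND) at all states with $W=0$. Then $p_i(\omega)\ge0$ for all $i$ whenever $\lambda(\omega)\ne\bar\ell$.*

*Proof.* Obtain $\omega^+$ from $\omega$ by raising $i$'s initial level to $\bar\ell$ and setting all valuations at level $\bar\ell$ to zero. By (IR), all payments at $\omega^+$ are nonpositive. By (ND), they are all zero. By imitating her original level, $i$ reproduces the play at $\omega$ and obtains $-p_i(\omega)$. Hence (IC) gives $p_i(\omega)\ge0$. ∎

The third lemma shows that probability committed at one level remains committed at higher levels.

**Lemma 3.** *Consider a product environment, and let a mechanism secure $c$ in naive equilibrium. Let $R\ge2$ and $u\ge0$ be integers. Let $Y$ be a set of outcomes and let $y\notin Y$, with $o\notin Y\cup\{y\}$. Suppose that $z\mathbf 1_Y\in V_1$ and $z\mathbf 1_{\{y\}}\in V_2$ for all $z\in\{1,R,\dots,R^{u+2R^2}\}$.*

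*Let $\omega'$ have initial levels $(k,\underline\ell,\dots,\underline\ell)$, and suppose that $v_1^{\omega'}\le R^u$. Then for each $\ell\triangleright k$ there is a state $\omega$ with initial levels $(\ell,\underline\ell,\dots,\underline\ell)$ such that $v_1^\omega\le R^{u+2R^2}$ and*
$$q(\omega)(Y\cup\{y\})\ \ge\ q(\omega')(Y)+c_\ell-4/R .$$

*Proof.* Let $\omega(M,z)$ have initial levels $(\ell,\underline\ell,\dots,\underline\ell)$ and the same valuations as $\omega'$ on $L(k)$. At level $\ell$, let agent 1 have valuation $M\mathbf 1_Y$ and agent 2 have valuation $z\mathbf 1_{\{y\}}$.

We first find values at which agent 1 receives little money. Put $z_g=R^{u+2g}$ and $Q_g=q(\omega(0,z_g))(y)$ for $g=0,\dots,R^2$. Since all $Q_g$ lie in $[0,1]$, some $g\ge1$ has $Q_g-Q_{g-1}\le R^{-2}$. By (IC) and (IR) for agent 2,
$$p_2(\omega(0,z_g))\le p_2(\omega(0,z_{g-1}))+z_g(Q_g-Q_{g-1})\le 2z_g/R^2 .$$
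Set $z=z_g$, $M=z/R$ and $\omega=\omega(M,z)$. Agents other than 1 and 2 pay at most zero, so (ND) gives $p_1(\omega(0,z))\ge-2M/R$. Agent 1 with zero valuation must not gain by imitating $M\mathbf 1_Y$. Therefore
$$p_1(\omega)\ge-2M/R. \tag{1}$$

At $\omega$, agent 1 can behave as if her level were $k$, which reproduces the play at $\omega'$. There she pays at most $R^u\le M/R$. So (IC) gives
$$Mq(\omega)(Y)-p_1(\omega)\ge Mq(\omega')(Y)-M/R .$$
With (1), this yields $q(\omega)(Y)\ge q(\omega')(Y)-3/R$.

Finally, $W(\omega)\ge z$, so (G) gives $M+zq(\omega)(y)\ge c_\ell z$. Hence $q(\omega)(y)\ge c_\ell-1/R$. Adding the two bounds proves the lemma. ∎

*Proof of Theorem 1.* Statement 1 implies statement 2, because conditional dominance implies naive equilibrium.

Assume statement 2, and take a chain $\ell^1\triangleleft\dots\triangleleft\ell^r$. Fix an integer $R\ge2$. Use the finite product environment with $X=\{o,y_1,\dots,y_r\}$ and all valuations with values in $\{0,1,R,\dots,R^{2rR^2}\}$.

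Start from the state with initial levels $(\ell^1,\underline\ell,\dots,\underline\ell)$ in which agent 1 has valuation $\mathbf 1_{\{y_1\}}$ at level $\ell^1$. By (G), $y_1$ has probability at least $c_{\ell^1}$. Apply Lemma 3 along the chain, adding one outcome at each step. We reach a state in which $\{y_1,\dots,y_r\}$ has probability at least $\sum_j c_{\ell^j}-4r/R$. As $R$ is arbitrary, statement 3 follows.

Assume statement 3. Define
$$P(\ell)=c_\ell+\max_{k\triangleleft\ell}P(k),$$
where the empty maximum is zero. This is the largest sum of $c$ along a chain ending at $\ell$, so $P(\ell)\le1$. At level $\ell$, create one right with probability $\max_{k\triangleleft\ell}P(k)$, for which only $\ell$ qualifies.

Truthful reporting in stage 2 is optimal by Lemma 1. In stage 1, an agent with level $\ell$ conceives only of disclosures in $L(\ell)$, so she expects truth-telling to produce the announcement $\ell$. If she can lower it to $k$, then no opponent has disclosed $\ell$. She therefore holds the right, whose probability is at least $P(k)$. Lemma 1 gives statement 1. ∎

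**Example 1 (Continuation)** Take $c=(1/2,1/2)$. If nothing is disclosed, the Clarke mechanism is run with probability $1/2$, and town 1 expects a payoff of 2. If it discloses the flood risk, it chooses the route with probability $1/2$ and again expects 2. With the remaining probability $B$ is built and town 2 pays 4. Expected welfare is 7 out of a possible 10. □

The designer need not know the type spaces, or even the lattice, in advance. The rules at level $\ell$ refer only to $L(\ell)$ and to the reports. For instance, she can commit to $c_\ell=1/(r(r+1))$, where $r$ is the height of $L(\ell)$. These numbers sum to less than one along every chain of every finite lattice.

## 4 Subsidies and Priors

One might try to escape Theorem 1 by tolerating deficits or by using a prior. We consider these in turn.

**Proposition 1.** *Fix any $\beta\ge0$ and replace (ND) by $\sum_ip_i(\omega)\ge-\beta W(\omega)$. If $c$ can be secured in naive equilibrium in every finite environment, then $\sum_{\ell\in C}c_\ell\le1$ for every chain $C$ that omits $\bar\ell$. In particular, for $h\ge2$ no constant guarantee exceeds $1/(h-1)$.*

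*Proof.* The proof of Lemma 3 uses (ND) only to obtain (1). For $\ell\ne\bar\ell$, inequality (1) follows from Lemma 2, whose hypothesis still holds. The rest of the argument is unchanged. ∎

Now let there be a prior over states. Call a mechanism with a strategy profile *Bayesian feasible* if:

- (IR) and the two naive cases of (IC) hold in expectation, conditional on the pooled level, the agent's initial level and her type at the pooled level;
- (ND) holds in expectation, conditional on the pooled level.

**Theorem 2.** *Let $C$ be a chain with $r$ elements and let $N\ge1$. There are a finite environment with $N+1$ agents and a prior, independent across agents, under which the pooled level is uniform on $C$ and every Bayesian feasible mechanism satisfies*
$$\sum_{\ell\in C}\frac{\mathbb E\left[\sum_i v_i^\omega\cdot q(\omega)\,\middle|\,\lambda(\omega)=\ell\right]}{\mathbb E\left[W(\omega)\mid\lambda(\omega)=\ell\right]}\ \le\ 1+(3r+1)N^{-1/4}.$$
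*Its ex-ante welfare is at most a fraction $(1+(3r+1)N^{-1/4})/r$ of $\mathbb E\,W$.*

We need a version of the free-riding bound of Mailath and Postlewaite (1990).

**Lemma 4.** *Let $N$ agents have valuations $z\theta_j\mathbf 1_{\{y\}}$, where the $\theta_j\in\{0,1\}$ are independent fair bits with sum $\Theta$. Let $Q$ be the probability of $y$, viewed as a random variable. Then*
$$\mathbb E[\Theta Q]\le\tfrac N2\,\mathbb E\,Q+\tfrac12\sqrt N .$$
*Suppose also that, in expectation, each agent pays at most zero when $\theta_j=0$ and does not gain by imitating $\theta_j=0$ when $\theta_j=1$. Then $\mathbb E\sum_jp_j\le z\sqrt N$.*

*Proof.* The first claim follows from $\mathbb E|\Theta-N/2|\le\sqrt N/2$. For the second, the hypotheses give
$$\mathbb E\,p_j\le\tfrac z2\big(\mathbb E[Q\mid\theta_j=1]-\mathbb E[Q\mid\theta_j=0]\big)=z\,\mathbb E[(2\theta_j-1)Q].$$
The sum over $j$ is at most $z\,\mathbb E|2\Theta-N|\le z\sqrt N$. ∎

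*Proof of Theorem 2.* Write $C=\{\ell^1\triangleleft\dots\triangleleft\ell^r\}$, and let $X=\{o,y_1,\dots,y_r\}$ and $M=N^{3/4}$. One agent, the expert, has an initial level uniform on $C$. Her valuation at $\ell^s$ is $M\mathbf 1_{\{y_1,\dots,y_{s-1}\}}$. Each other agent $j$ has initial level $\underline\ell$ and valuation $\theta_j^s\mathbf 1_{\{y_s\}}$ at $\ell^s$. All the $\theta_j^s$ are independent fair bits.

Conditional on pooled level $\ell^s$, let $Q_s$ be the probability of $y_s$ and $U_s$ the expert's expected payoff. An expert at $\ell^{s+1}$ who imitates $\ell^s$ obtains $U_s+MQ_s$. Since $U_1\ge0$, (IC) gives
$$U_r\ge M\sum_{s<r}Q_s .$$
By (ND) and Lemma 4, the expert receives at most $\sqrt N$ in expectation at level $\ell^r$. So $U_r\le M(1-Q_r)+\sqrt N$. Together these give $\sum_sQ_s\le1+N^{-1/4}$.

By Lemma 4, expected welfare at $\ell^s$ is at most
$$M+\tfrac N2Q_s+\tfrac12\sqrt N\le\tfrac N2\big(Q_s+3N^{-1/4}\big).$$
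Expected optimal welfare at every level of $C$ is at least $N/2$. Both claims follow by summing over $s$. ∎

So in the worst case over large environments, a Bayesian designer who knows the prior can promise no more than the control rights mechanism promises without one.

## 5 Awareness of Unawareness

In Section 3 a single right per level was enough. An agent who ignores her unawareness always believes that her own level is the pooled level. Now suppose she expects that others may add something. Then several agents may each need a reward, and each reward must match everything that concealment could bring her, including the choices made by other holders of rights.

Let $\nu(\ell)$ be the number of paths $\ell\lessdot\dots\lessdot\bar\ell$, with $\nu(\bar\ell)=1$. Recall Birkhoff's (1937) theorem: a finite distributive lattice is isomorphic to the lattice of downward closed subsets of a finite partially ordered set $J$. The elements of $J$ can be read as contingencies, some of which presuppose others.

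**Theorem 3.** *Let $c\in[0,1]^L$.*

1. *If $\sum_\ell\nu(\ell)c_\ell\le1$, then in every environment a control rights mechanism secures $c$, with truth-telling dominant under awareness of unawareness.*
2. *Let $L$ be distributive with $|J|=m$, and let $n>m$. If $c$ can be secured in sophisticated equilibrium in every finite environment with $n$ agents, then*
$$\sum_{\ell\ne\bar\ell}\nu(\ell)c_\ell\le1\qquad\text{and}\qquad\sum_{\ell}\nu(\ell)c_\ell\le1+4(n-m)^{-1/4}.$$

*Hence, on a distributive lattice, $c$ can be secured for every number of agents if and only if $\sum_\ell\nu(\ell)c_\ell\le1$.*

With $m\ge1$ separate contingencies,
$$\sum_\ell\nu(\ell)=\sum_{j=0}^m\frac{m!}{j!}=\lfloor e\cdot m!\rfloor .$$
For every $n>m$, the best constant guarantee thus lies between $1/\lfloor e\cdot m!\rfloor$ and $1/(\lfloor e\cdot m!\rfloor-1)$, and it tends to the former as $n$ grows. With five contingencies, awareness of unawareness lowers the guarantee from $1/6$ to about $1/326$. Such losses require many outcomes, since a uniform lottery always secures $1/|X|$ when the outcome set $X$ is fixed.

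*Proof.* Define
$$P(\ell)=c_\ell+\sum_{k\lessdot\ell}P(k).$$
Then $P$ is nondecreasing, and $P(\bar\ell)=\sum_\ell\nu(\ell)c_\ell$.

**Part 1.** At level $\ell$, create one right for each $k\lessdot\ell$. Give it probability $P(k)$ and qualifying set $L(\ell)\setminus L(k)$.

Suppose agent $i$ can lower the announcement from $\ell$ to $k'$. Choose $k$ with $k'\trianglelefteq k\lessdot\ell$. All opponents' disclosures lie in $L(k)$, so $i$'s true level does not. She therefore holds the right indexed by $k$, and $P(k)\ge P(k')$. Lemma 1 applies in every state.

**Part 2.** Identify levels with downward closed sets $S\subseteq J$. The levels $k\lessdot S$ are the sets $S-a:=S\setminus\{a\}$ with $a\in\max S$, the set of maximal elements of $S$.

Introduce one *expert* for each $a\in J$, and call the remaining $N=n-m$ agents *laymen*. In the profile of initial levels $A(S)$, each expert $a\in S$ has level $\{a'\in J:a'\le a\}$, and everyone else has level $\emptyset$. Its pooled level is $S$. If an expert $a\in\max S$ conceals everything, $A(S)$ becomes $A(S-a)$.

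Put $E(S)=1+\sum_{a\in\max S}E(S-a)$. Use a product environment with $E(J)$ outcomes besides $o$. For a valuation profile $v$, let $[S,v]$ be the state with initial levels $A(S)$, valuations $v$ at level $S$, and zero valuations elsewhere. All valuations below are chosen without reference to the mechanism, and for any given accuracy only finitely many occur. So the environment can be taken finite.

*Claim.* For $S\ne J$, any set $Y$ of $E(S)$ outcomes other than $o$, and any $\varepsilon>0$, there is a profile $v$ with $q([S,v])(Y)\ge P(S)-\varepsilon$.

We argue by induction on $|S|$. The following construction is also used for $S=J$.

Split $Y$ into one outcome $y$ and disjoint sets $Y_a$ of size $E(S-a)$, for $a\in\max S$. Fix $\delta>0$. Let $v^a$ be given by the claim for $S-a$, $Y_a$ and $\delta$. Let $B\ge1$ bound all values in these profiles, and put $M=B/\delta$.

Consider states with initial levels $A(S)$, valuations $v^a$ at each level $S-a$, and zero valuations at all other levels strictly below $S$. At level $S$, give each expert $a\in\max S$ the valuation $M\mathbf 1_{Y_a}$ and the other experts zero. The laymen's valuations at level $S$ are chosen later.

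By concealing everything, expert $a\in\max S$ reproduces the play at $[S-a,v^a]$, where she pays at most $B=\delta M$. So (IC) gives
$$Mq(Y_a)-p_a\ \ge\ M\big(P(S-a)-2\delta\big). \tag{2}$$

*Proof of the claim.* Let $S\ne J$, and give one layman the valuation $(M/\delta)\mathbf 1_{\{y\}}$. By Lemma 2, $p_a\ge0$, so (2) gives $q(Y_a)\ge P(S-a)-2\delta$. The experts' values sum to at most $M$ at every outcome, so (G) gives $q(y)\ge c_S-\delta$. Hence
$$q(Y)\ge P(S)-(2m+1)\delta .$$
This includes the base case $S=\emptyset$.

It remains to remove the valuations below level $S$. Take the agents one at a time. Replace agent $i$'s valuation $v_i$ at level $S$ by $v_i+\mathbf 1_Y$, and set all her lower valuations to zero. Let $(q,p_i)$ and $(q',p_i')$ be the results before and after this change. In a sophisticated equilibrium, (IC) holds in both directions:
$$v_i\cdot q-p_i\ge v_i\cdot q'-p_i',\qquad (v_i+\mathbf 1_Y)\cdot q'-p_i'\ge(v_i+\mathbf 1_Y)\cdot q-p_i .$$
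Adding these gives $q'(Y)\ge q(Y)$. After all agents have been treated, the state has the form $[S,v]$. Taking $\delta=\varepsilon/(2m+1)$ proves the claim.

*The top level.* Apply the construction with $S=J$ and sum (2) over $a\in\max J$. The other experts pay at most zero, so (ND) gives
$$q(Y\setminus\{y\})\ \ge\ P(J)-c_J-2m\delta-\frac1M\sum_{j\text{ layman}}p_j. \tag{3}$$
If the laymen have zero valuations, they pay at most zero. Then (3) gives $P(J)-c_J\le1+2m\delta$. Letting $\delta\to0$ proves the first inequality.

For the second, give layman $j$ the valuation $z\theta_j\mathbf 1_{\{y\}}$, with independent fair bits $\theta_j$ and $z=MN^{-3/4}$. By Lemma 4 and (3),
$$\mathbb E\,q(Y\setminus\{y\})\ge P(J)-c_J-2m\delta-N^{-1/4}.$$
By (G), $M+z\Theta q(y)\ge c_Jz\Theta$. Taking expectations and using Lemma 4 again,
$$\mathbb E\,q(y)\ge c_J-\frac{2M}{zN}-\frac1{\sqrt N}\ge c_J-3N^{-1/4}.$$
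The two probabilities sum to at most one. Letting $\delta\to0$ gives $P(J)\le1+4N^{-1/4}$. ∎

## 6 Private Goods

The losses above accumulate because an agent benefits from outcomes chosen for others. In auctions this can be prevented.

An environment *permits exclusion* if the following holds for every $x\in X^\ell$ and every set of agents $D$. Some outcome in $X^\ell$ is worth zero to the members of $D$ and is worth the same as $x$ to everyone else, whatever their types and awareness. Choosing that outcome *excludes* $D$ from $x$. Combinatorial auctions with free disposal permit exclusion.

The *breadth* $b$ of $L$ is the largest size of a family of levels none of which lies below the join of the others. A chain with at least two elements has breadth 1. With $m$ separate contingencies, $b=m$.

**Theorem 4.** *Let $|L|\ge2$, and consider environments that permit exclusion.*

1. *For every $n\ge2$, a vector $c\in[0,1]^L$ can be secured in all of them in conditionally dominant strategies if and only if $c_k+c_\ell\le1$ whenever $k\triangleleft\ell$. The condition is necessary even for naive equilibrium with a single object. The best constant guarantee is therefore $1/2$.*
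2. *For every $n$, the constant $1/(b+1)$ can be secured with truth-telling dominant under awareness of unawareness. No larger constant can be secured in sophisticated equilibrium in all finite environments of this class for all $n$.*

*Proof.* The mechanisms below are disclosure mechanisms. They choose $o$ without payments in all events not mentioned. They never pay an agent and charge only Clarke payments to agents who are not excluded, so (IR) and (ND) hold. For a given agent, let $v^*$ be her largest value and $u\in[0,v^*]$ her payoff from truthful reporting in the Clarke mechanism.

**Part 1.** For necessity, sell a single object. Let $Y$ consist of the outcome in which agent 1 gets it, and let $y$ be the outcome in which agent 2 gets it. Take initial levels $(k,\underline\ell,\dots,\underline\ell)$, with agent 1 valuing the object at 1 at level $k$. Then (G) gives $q(Y)\ge c_k$, and Lemma 3 gives $c_k+c_\ell\le1+4/R$ for every $R$.

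For sufficiency, put $d_\ell=\max_{k\triangleleft\ell}c_k$, so that $c_\ell+d_\ell\le1$. After the announcement $\ell$, the *holder* is the lowest-indexed agent who disclosed $\ell$, if there is one.

- With probability $d_\ell$, the holder's reported favorite outcome is chosen and everyone else is excluded.
- With probability $c_\ell$, the Clarke mechanism is run on all reports. On a part of this event of probability $\min(c_\ell,d_\ell)$, the holder is excluded and not charged.

Each agent's expected value is at least $c_\ell$ times her value for the Clarke outcome, so (G) holds.

Truthful reporting is optimal in each role. It gives a non-holder $c_\ell u$, whoever the holder is. It gives the holder
$$d_\ell v^*+\max(c_\ell-d_\ell,0)\,u\ \ge\ c_\ell u .$$
Concealment that leaves the announcement unchanged cannot turn a non-holder into the holder, so it is unprofitable.

Suppose an agent can lower the announcement to $k$ in a state she can conceive of. Then she is the holder under truth-telling and obtains at least $d_\ell v^*$. After deviating she obtains at most $\max(c_k,d_k)v^*\le d_\ell v^*$.

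**Part 2.** Call an agent *pivotal* if the join of the other disclosures is strictly below the announcement. At most $b$ agents are pivotal.

- For each pivotal agent, with probability $1/(b+1)$ her reported favorite outcome is chosen and everyone else is excluded.
- With probability $1/(b+1)$, the Clarke mechanism is run on all reports, with all pivotal agents excluded and not charged.

Each agent's expected value is at least $1/(b+1)$ times her value for the Clarke outcome, so (G) holds.

No strategy yields more than $v^*/(b+1)$, and a truthful pivotal agent obtains exactly this. An agent who is not pivotal under truth-telling can change neither the announcement nor her own status. She faces the Clarke mechanism with probability $1/(b+1)$, so truth-telling is optimal for her too.

For the converse, suppose the constant $\gamma$ can be secured for all $n$. Take $b$ experts whose initial levels form a family as in the definition of breadth, with join $\ell$. Add $N$ laymen with level $\underline\ell$. There are $N$ identical units for sale. Experts value only the package of all units, and each layman wants one unit.

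Fix an integer $K\ge1$. At level $\ell$, each expert values the package at $M=N\sqrt K$. The laymen's values $\theta_j$ are independent on $\{1,2,4,\dots,2^K\}$, with $\Pr(\theta_j\ge2^s)=2^{-s}$. Their mean is $K/2+1$. Let $\Theta=\sum_j\theta_j$. All valuations at lower levels are zero.

An expert can conceal everything, which strictly lowers the pooled level, and act as if her value at the new level were 1. She is then the only agent with a positive value. By (G) and (IR), she wins the package with probability at least $\gamma$ and pays at most 1. Let $\varphi$ be the equilibrium probability that some expert wins the package. Summing (IC) over experts and using (ND),
$$b(\gamma M-1)\le M\varphi+\sum_{j\text{ layman}}p_j .$$

Each layman pays at most 1 in expectation. To see this, fix the others' values. Let $x_s$ and $\rho_s$ be her probability of being served and her payment at value $2^s$, with $x_{-1}=\rho_{-1}=0$. By (IR) and (IC), $\rho_s-\rho_{s-1}\le2^s(x_s-x_{s-1})$. Her expected payment is therefore
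$$\sum_{s=0}^K2^{-s}(\rho_s-\rho_{s-1})\le x_K\le1 .$$

By (G), $\gamma\Theta\le M+(1-\varphi)\Theta$, that is, $\varphi\le1-\gamma+M/\Theta$. Combining these bounds,
$$(b+1)\gamma\le1+\mathbb E[M/\Theta]+(N+b)/M .$$
Let $N\to\infty$. Since $\Theta\ge N$, the law of large numbers and bounded convergence give $\mathbb E[M/\Theta]\to\sqrt K/(K/2+1)$. Hence $(b+1)\gamma\le1+3/\sqrt K$. As $K$ is arbitrary, $\gamma\le1/(b+1)$. ∎

With private goods and conditional dominance, all losses can be confined to states in which one agent has a monopoly on expertise. Call agent $i$ a *monopolist* if $\bigvee_{j\ne i}\ell_j\triangleleft\ell_i$.

**Proposition 2.** *In an environment that permits exclusion, there is a disclosure mechanism with conditionally dominant truth-telling that satisfies (IR) and (ND) and is efficient at every state without a monopolist.*

*Proof.* If the disclosures show a monopolist, choose her reported favorite outcome, exclude everyone else, and charge nothing. Otherwise run the Clarke mechanism. Truthful reporting is optimal in stage 2.

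In stage 1, an agent conceives only of disclosures below her own level. If truth-telling makes her a monopolist, she obtains $v^*$. If it does not, the others' disclosures already have her level as their join. Concealment then either leaves the Clarke mechanism in place or makes someone else a monopolist, which gives her zero. ∎

## 7 Related Literature

The closest work is Pram and Schipper (2025a,b). We take from it the model, conditional dominance, and the idea of announcing pooled awareness before eliciting final values. Their Clarke mechanism has no deficit but protects agents only in outcomes they anticipate. Their reverse auction satisfies the sellers' ex-post participation constraints, with the buyer financing the reward for disclosure. Theorem 1 shows that no general mechanism can be efficient while protecting everyone without a deficit. Herweg and Schmidt (2020) also separate disclosure from bidding, in a procurement problem with design flaws.

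Piermont (2024) shows that an expert reveals novel contracts when she can fall back on earlier proposals, so that her payoff never declines as she reveals more. The same monotonicity drives Lemma 3. In his model, payoffs from expressible contracts are known, and revelation does not change them. Here values are private and change with awareness. This is why the fallback options accumulate, and why we can measure their cost in welfare.

Our impossibility results are in the tradition of Myerson and Satterthwaite (1983) and Mailath and Postlewaite (1990). In those papers, trade is obstructed by initial ownership or by the cost of a public good. Our environments have neither: the ability to conceal awareness itself acts as a property right. Awareness can be misrepresented in one direction only, as in the work of Green and Laffont (1986) on partial verification and of Krähmer and Strausz (2025). The use of control rights recalls Grossman and Hart (1986). Maskin and Tirole (1999) argue that indescribable contingencies need not restrict contracting. In our model, contingencies that can be concealed do restrict it, and allocating control is an optimal response.

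Worst-case welfare guarantees have been studied under interdependent values. Eden, Feldman, Goldner, Mauras and Mohan (2023) obtain a tight factor $d+1$ in single-object auctions with $d$-critical valuations, which resembles the factor $b+1$ in Theorem 4. Cohen, Feldman, Mohan and Talgam-Cohen (2022) show the importance of exclusion for public projects. In those models signals can be misreported in any direction, and incentive compatibility alone obstructs efficiency. In ours the obstruction comes from participation and the budget.

Finally, the set of guarantees in Theorem 1 is the chain polytope of $L$ in the sense of Stanley (1986). The step that adds two incentive constraints in the proof of Theorem 3 is the standard monotonicity argument (Rochet 1987). We leave open the exact analogue of Theorem 3 for lattices that are not distributive.

## References

Birkhoff, G. (1937). Rings of sets. *Duke Mathematical Journal* 3.

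Clarke, E. (1971). Multipart pricing of public goods. *Public Choice* 11.

Cohen, A., M. Feldman, D. Mohan and I. Talgam-Cohen (2022). Interdependent public projects. arXiv:2204.08044.

Eden, A., M. Feldman, K. Goldner, S. Mauras and D. Mohan (2023). Constant approximation for private interdependent valuations. arXiv:2310.00958.

Fagin, R. and J. Halpern (1988). Belief, awareness, and limited reasoning. *Artificial Intelligence* 34.

Green, J. and J.-J. Laffont (1986). Partially verifiable information and mechanism design. *Review of Economic Studies* 53.

Grossman, S. and O. Hart (1986). The costs and benefits of ownership. *Journal of Political Economy* 94.

Heifetz, A., M. Meier and B. C. Schipper (2006). Interactive unawareness. *Journal of Economic Theory* 130.

Herweg, F. and K. Schmidt (2020). Procurement with unforeseen contingencies. *Management Science* 66.

Krähmer, D. and R. Strausz (2025). Unidirectional incentive compatibility. *Journal of Economic Theory*, article 106051.

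Mailath, G. and A. Postlewaite (1990). Asymmetric information bargaining problems with many agents. *Review of Economic Studies* 57.

Maskin, E. and J. Tirole (1999). Unforeseen contingencies and incomplete contracts. *Review of Economic Studies* 66.

Myerson, R. and M. Satterthwaite (1983). Efficient mechanisms for bilateral trading. *Journal of Economic Theory* 29.

Piermont, E. (2024). Iterated revelation: How to incentivize experts to reveal novel actions. arXiv:2304.05142.

Pram, K. and B. C. Schipper (2025a). Mechanism design under unawareness: Extended abstract. TARK 2025, arXiv:2511.22369.

Pram, K. and B. C. Schipper (2025b). Efficient mechanisms under unawareness. arXiv:2504.04382.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16.

Stanley, R. (1986). Two poset polytopes. *Discrete & Computational Geometry* 1.
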